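\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aff}{Aff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title[Simple $C^*$-algebras as quantum homogeneous spaces]{Simple $C^*$-algebras of real rank zero as quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every stably finite classifiable $C^*$-algebra of real rank zero with torsion-free $K_0$-group admits an ergodic action of a compact quantum group. Torsion in $K_0$ is allowed when it has a complement containing the class of the unit, and there is no condition on $K_1$ or on the traces. In particular, all simple unital AF-algebras and all simple unital A$\mathbb{T}$-algebras of real rank zero are quantum homogeneous spaces.
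\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G=(A,\Delta)$ be a compact quantum group. An action of $\G$ on a unital $C^*$-algebra $B$ is given by a unital $*$-homomorphism $\alpha:B\to B\otimes A$ such that $(\alpha\otimes id)\alpha=(id\otimes\Delta)\alpha$ and $\alpha(B)(1\otimes A)$ spans a dense subspace of $B\otimes A$. The action is ergodic if only scalars satisfy $\alpha(b)=b\otimes 1$. Following Podle\'s~\cite{Podles}, one calls $B$ a quantum homogeneous space if some compact quantum group acts on it ergodically. This paper is about the question of which $C^*$-algebras are quantum homogeneous spaces.

For compact groups the corresponding class is small. By the theorem of H\o egh-Krohn, Landstad and St\o rmer~\cite{HLS} the invariant state is a trace, and it follows that a simple algebra in this class has only one tracial state (see Remark~\ref{classical}). Wang~\cite{Wang} showed that quantum groups can do more, by constructing ergodic actions on Cuntz algebras and ergodic actions on UHF-algebras with non-tracial invariant states. In the other direction, Huang~\cite{Huang} proved that $C(X)$ is not a quantum homogeneous space when $X$ is compact and countably infinite. He conjectured that among commutative algebras quantum groups give no new examples.

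When the quantum group is fixed, there is a rich theory which produces its ergodic actions from categorical or combinatorial data~\cite{Boca,BDV,PR,DY,TW}. There the $C^*$-algebra is the outcome of the construction. We prescribe the algebra and look for the quantum group. It is natural to begin with the classifiable algebras, that is, the unital simple separable nuclear $\mathcal{Z}$-stable $C^*$-algebras which satisfy the UCT. Kitamura~\cite{Kitamura} recently showed that all of them admit outer actions of many discrete quantum groups, but this does not address ergodicity. The stably finite classifiable quantum homogeneous spaces that we know from the literature are particular families, such as UHF-algebras, simple noncommutative tori and other twisted group algebras.

Our main result shows that, in real rank zero, being a quantum homogeneous space is the rule.

\begin{theorem}\label{main}
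Let $B$ be a stably finite classifiable $C^*$-algebra of real rank zero. Suppose that $K_0(B)$ is torsion-free or, more generally, that its torsion subgroup has a complement containing $[1_B]$. Then $B$ is a quantum homogeneous space. So is every finite direct sum of such algebras.
\end{theorem}

\begin{corollary}\label{maincor}\
\begin{enumerate}
\item Every simple unital AF-algebra, and every simple unital A$\mathbb{T}$-algebra of real rank zero, is a quantum homogeneous space.
\item If $B$ is a stably finite classifiable $C^*$-algebra of real rank zero and $K_0(B)$ is finitely generated, then $M_n(B)$ is a quantum homogeneous space for some $n$.
\item Let $S$ be a nonempty metrizable Choquet simplex, $L_0$ a countable abelian torsion group and $L_1$ a countable abelian group. There is a classifiable quantum homogeneous space with trace simplex $S$, with $K_1$-group $L_1$, and with $L_0$ as the torsion subgroup of $K_0$.
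\end{enumerate}
\end{corollary}

Thus the noncommutative analogue of Huang's conjecture fails for every simple unital AF-algebra with more than one tracial state. The last assertion of Theorem~\ref{main} shows that the summands of a quantum homogeneous space can have unrelated $K$-theory and traces. The simple algebras in the theorem are those which Deeley, Putnam and Strung~\cite{DPS} realized, by other means, as orbit-breaking algebras of real rank zero. We do not know whether the condition on $K_0$ can be removed, and our method does not apply to algebras with few projections, such as $\mathcal{Z}$ (see Remark~\ref{limits}).

The proof has two parts. The first is a criterion for a union of algebras $B_k$, graded by increasing groups $\Lambda_k$, to be a quantum homogeneous space. Apart from the grading, it only asks that all multiplicities be at least two. This leaves enough room to choose conditional expectations of scalar index, and the quantum group is then built from Temperley--Lieb diagrams on the tree of cosets of the $\Lambda_k$. For trivial groups these are the Fuss--Catalan diagrams of Bisch and Jones~\cite{BJ}. Banica~\cite{Banica2} used them to describe the quantum automorphism group of an inclusion of finite dimensional algebras with a suitable state, and his work is the model for this part. Quantum symmetry groups of AF-filtrations, which need not act ergodically, were studied in~\cite{BGS,BS}.

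The second part realizes the Elliott invariant by such a union. The usual connecting maps of classification theory are not available. They contain point evaluations, whereas a connecting map which respects the gradings is assembled from conjugates of one embedding of groups. We show that, for suitable products of Baumslag--Solitar groups, integer combinations of these conjugates imitate arbitrary homomorphisms in $KK$-theory.

The paper is arranged as follows. Section 2 lists the known results that we use. In Section 3 we prove the criterion (Theorem~\ref{criterion}). In Section 4 we construct graded inductive limits with prescribed invariant (Theorem~\ref{range}) and deduce Theorem~\ref{main} and Corollary~\ref{maincor}.

\section{Preliminaries}

We refer to~\cite{NT} for compact quantum groups. The Haar state of $\G=(A,\Delta)$ is denoted by $h$ and the Hopf $*$-algebra of matrix coefficients by $\mathscr{A}$. For $C^*$-algebras, $\otimes$ and $\odot$ are the minimal and the algebraic tensor product. We use Tannaka--Krein duality in the following form.

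\begin{theorem}[\cite{Woronowicz}, see also Section 2.3 of \cite{NT}]\label{TK}
Let $\mathcal{W}$ be a monoid. Suppose we are given finite dimensional Hilbert spaces $X(\omega)$, $\omega\in\mathcal{W}$, with $X(1)=\C$ and with associative unitary identifications $X(\omega\omega')=X(\omega)\otimes X(\omega')$. Suppose we are also given linear spaces $\Mor(\omega,\omega')$ of maps $X(\omega)\to X(\omega')$ which contain the identities and are closed under composition, adjoints and tensor products. Assume that for each $\omega$ there are $\bar\omega$, $R\in\Mor(1,\bar\omega\omega)$ and $\bar R\in\Mor(1,\omega\bar\omega)$ with
$$(\bar R^*\otimes1)(1\otimes R)=1,\qquad (R^*\otimes1)(1\otimes\bar R)=1.$$
Then there is a compact quantum group with unitary representations $U^\omega$ on $X(\omega)$ such that $U^1$ is trivial, $U^{\omega\omega'}=U^\omega_{13}U^{\omega'}_{23}$, and $\Mor(\omega,\omega')$ is the space of all intertwiners from $U^\omega$ to $U^{\omega'}$.
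\end{theorem}

Let $T(B)$ be the simplex of tracial states of $B$ and let $\rho_B:K_0(B)\to\Aff T(B)$ be the natural map. The algebra $B$ is \textbf{approximately divisible} if every finite subset of $B$ commutes, up to an arbitrarily small error, with the unit ball of a unital finite dimensional subalgebra without characters.

\begin{theorem}\label{classification}\
\begin{enumerate}
\item Two classifiable $C^*$-algebras are isomorphic if their invariants $(K_0,[1],K_1,T,\rho)$ are isomorphic. See~\cite{CGSTW} for a proof and the history.
\item A stably finite classifiable $C^*$-algebra $B$ has real rank zero if and only if $\rho_B$ has dense range~\cite{Rordam}.
\item A separable approximately divisible $C^*$-algebra is $\mathcal{Z}$-stable~\cite{TomsWinter}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{EHS}, see also Chapter 14 of \cite{Goodearl}]\label{dimension}
Let $S$ be a nonempty metrizable Choquet simplex and $H$ a countable torsion-free abelian group. Let $\rho:H\to\Aff S$ be a homomorphism with dense range, and let $u\in H$ satisfy $\rho(u)=1$. Declare a nonzero element of $H$ positive if its image is strictly positive. Then $(H,u)$ is a noncyclic simple dimension group with state space $S$. It is the limit of a system $\Z=\Z^{r_0}\to\Z^{r_1}\to\cdots$ with $1\mapsto u$. By telescoping, the entries of the $k$-th matrix can be made larger than the $k$-th term of any given sequence.
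\end{theorem}

We compose $KK$-classes from right to left, like maps. All algebras for which we use $KK$-theory belong to the bootstrap class. The UCT and the K\"unneth theorem~\cite{RS} then give the following.

\begin{lemma}\label{phantom}
Let $x$ and $y$ be $KK$-classes which induce zero on $K$-theory. Then $x\otimes y$ induces zero on $K$-theory. If $yx$ is defined, then $yx=0$.
\end{lemma}
\begin{proof}
In the K\"unneth sequences, $x\otimes1$ is zero on the Tor term, so it takes values in the tensor product term. That term is killed by $1\otimes y$. For the second assertion, $x$ lies in the Ext term of the UCT, on which $y$ acts through its map on $K$-theory.
\end{proof}

For $q\geq2$ the \textbf{Baumslag--Solitar group}
$$BS(q)=\langle a,t\mid tat^{-1}=a^q\rangle\cong\Z[1/q]\rtimes\Z$$
is solvable and residually finite. We identify the elements of a group with the corresponding unitaries in its $C^*$-algebra. By~\cite[Theorem 1]{PV},
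\begin{equation}\label{KBS}
K_0(C^*(BS(q)))=\Z[1],\qquad K_1(C^*(BS(q)))=\Z[t]\oplus(\Z/(q-1))[a].
\end{equation}

\section{Actions on graded inductive limits}

In this section $\{e\}=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ are countable groups with union $\Lambda$.

\begin{definition}\label{tower}
A \textbf{graded tower} over $(\Lambda_k)$ is a chain $\C=B_0\subseteq B_1\subseteq\cdots$ of $C^*$-algebras with a common unit, together with finite dimensional subspaces $B_k(g)\subseteq B_k$, $g\in\Lambda_k$, such that the following hold.
\begin{enumerate}
\item The $B_k(g)$ span a dense subspace of $B_k$, and they satisfy $B_k(g)B_k(g')\subseteq B_k(gg')$ and $B_k(g)^*=B_k(g^{-1})$.
\item There is a faithful conditional expectation $F_k:B_k\to B_k(e)$ which vanishes on $B_k(g)$ for $g\neq e$.
\item The unit lies in the span of $B_k(g)B_k(g)^*$ for every $g\in\Lambda_k$.
\item $B_{k-1}(g)\subseteq B_k(g)$ for $g\in\Lambda_{k-1}$.
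\end{enumerate}
The tower is \textbf{divisible} if for every $k\geq1$ the relative commutant $B_{k-1}'\cap B_k(e)$ has no characters.
\end{definition}

The aim of the section is the following criterion.

\begin{theorem}\label{criterion}
The inductive limit $B$ of a divisible graded tower is a quantum homogeneous space.
\end{theorem}

We fix a divisible graded tower until the end of the proof.

\subsection{Expectations of scalar index}

For $k\geq1$ consider the $*$-algebras
$$\mathscr{C}_k=\bigoplus_{g\in\Lambda_{k-1}}B_{k-1}(g)\ \subseteq\ \mathscr{D}_k=\bigoplus_{g\in\Lambda_{k-1}}B_k(g).$$
The next lemma gives an expectation whose index, in the sense of Watatani~\cite{Watatani}, is a scalar. It is the only place where divisibility is used in this section.

\begin{lemma}\label{index}
There is a unital $\mathscr{C}_k$-bimodule map $E_k:\mathscr{D}_k\to\mathscr{C}_k$ which preserves degrees and adjoints and is positive and faithful on $B_k(e)$, and there are $u_1,\dots,u_n\in B_k(e)$ and $\delta_k>0$, such that
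\begin{equation}\label{quasi}
\sum_iu_iE_k(u_i^*y)=y\quad(y\in\mathscr{D}_k),\qquad\sum_iu_iu_i^*=\delta_k1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace on $B_k(e)$ with value one on minimal projections. By Definition~\ref{tower}(3), each $B_k(g)$ is an imprimitivity bimodule over $B_k(e)$. It is therefore a direct sum of spaces of rectangular matrices with the usual inner products. So $\Tr(bc^*)=\Tr(c^*b)$ for $b,c\in B_k(g)$, and $\Tr\circ F_k$ is a faithful trace on $B_k$.

Let $E:\mathscr{D}_k\to\mathscr{C}_k$ be the orthogonal projection for this trace, taken in each degree. It is a unital $\mathscr{C}_k$-bimodule map which preserves adjoints. On $B_k(e)$ it is a faithful conditional expectation between finite dimensional algebras. Hence there are $v_i\in B_k(e)$ with
\begin{equation}\label{quasi0}
\sum_iv_iE(v_i^*y)=y=\sum_iE(yv_i)v_i^*
\end{equation}
for $y\in B_k(e)$. For $g\in\Lambda_{k-1}$, Definition~\ref{tower}(3) shows that $B_k(g)$ is spanned by $B_k(e)B_{k-1}(g)$. So the first equality holds on all of $\mathscr{D}_k$, and the second follows by taking adjoints.

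Put $R=B_{k-1}'\cap B_k(e)$. Let $Z_0$ and $Z_1$ be the parts of degree $e$ of the centres of $\mathscr{C}_k$ and $\mathscr{D}_k$. Both lie in the centre of $R$, and $E(R)\subseteq Z_0$. Define $J(y)=\sum_iv_iyv_i^*$ for $y\in R$. For $b\in\mathscr{D}_k$, equation~\eqref{quasi0} gives
$$bJ(y)=\sum_{i,j}v_jE(v_j^*bv_i)yv_i^*=\sum_{i,j}v_jyE(v_j^*bv_i)v_i^*=J(y)b.$$
Thus $J$ is a positive $Z_1$-linear map from $R$ to $Z_1$. It is faithful, because $J(y^*y)=0$ implies $yv_i^*=0$ for all $i$, and $y=\sum_iE(v_i)yv_i^*$.

For each minimal projection $q$ of $Z_1$ choose a minimal central projection $z_q\leq q$ of $R$. Since $R$ has no characters, $z_q=z_q'+z_q''$ for two nonzero projections of $R$. The projection $z_q$ lies under a minimal projection of $Z_0$, so $E(z_q')=c_qE(z_q'')$ for some $c_q>0$. For parameters $t_q\in(0,1]$ put
$$\zeta=1+\sum_q(1-t_q)(c_qz_q''-z_q').$$
This is a positive invertible element of $R$, and $E(\zeta)=1$. The element $J(\zeta^{-1})q$ is a scalar multiple of $q$. The scalar depends only on $t_q$, and it does so continuously. It is at most $\|J(1)\|$ when $t_q=1$. It tends to infinity as $t_q\to0$, since $\zeta^{-1}\geq t_q^{-1}z_q'$. So we can choose the parameters such that $J(\zeta^{-1})=\delta_k1$ with $\delta_k=\|J(1)\|$.

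Now $E_k(y)=E(\zeta^{1/2}y\zeta^{1/2})$ and $u_i=v_i\zeta^{-1/2}$ have the required properties, because $\zeta$ commutes with $\mathscr{C}_k$.
\end{proof}

The states $E_1\circ\cdots\circ E_k\circ F_k$ on the algebras $B_k$ are faithful and compatible. They define a state $\varphi$ on $B$. In general $\varphi$ is not tracial.

\subsection{Walks on the tree of cosets}

Consider the following tree. Its vertices of \textbf{level} $k$ are the cosets $x\Lambda_k$, $x\in\Lambda$, and vertices of different levels are regarded as distinct. The vertex $x\Lambda_{k-1}$ is joined to $x\Lambda_k$. The vertices of level $0$ are the elements of $\Lambda$.

Let $e_{xy}$ be the matrix units of $K(\ell^2\Lambda)$ and put $p_x=1\otimes e_{xx}$. For a vertex $v$ of level $k$ define
$$\D_v=\overline{\operatorname{span}}\{b\otimes e_{xy}\mid x,y\in v,\ b\in B_k(x^{-1}y)\}\subseteq B\otimes K(\ell^2\Lambda).$$
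This is a $C^*$-algebra. By Definition~\ref{tower}(3), each $p_x$ with $x\in v$ is a full projection in it. At level $0$ we have $\D_v\cong\C$.

Let $v\subseteq w$ be adjacent vertices of levels $k-1$ and $k$. Let $p_v=\sum_{x\in v}p_x$, a multiplier of $\D_w$. Applying $E_k$ to each entry defines a $\D_v$-valued map $E$ on the finitely supported matrices in $p_v\D_wp_v$. If such a matrix $a$ is positive, then $c^*E(a)c=E(c^*ac)\geq0$ for every finitely supported $c\in\D_vp_x$. As $p_x$ is full, $E(a)\geq0$. So $E$ is a conditional expectation on every finite corner, and it extends to a conditional expectation $E:p_v\D_wp_v\to\D_v$.

We attach a $C^*$-correspondence to each orientation of the edge.
\begin{enumerate}
\item $X(v,w)=p_v\D_w$ is a $\D_v$-$\D_w$-correspondence with $\langle a,b\rangle=a^*b$.
\item $X(w,v)$ is the $\D_w$-$\D_v$-correspondence obtained by completing $\D_wp_v$ for $\langle a,b\rangle=E(a^*b)$.
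\end{enumerate}
Multiplication identifies $X(v,w)\otimes_{\D_w}X(w,v)$ with the completion of $p_v\D_wp_v$ for the inner product $E(a^*b)$. Let
$$r:\D_v\to X(v,w)\otimes_{\D_w}X(w,v)$$
be the inclusion. It is a bimodule map with adjoint $E$.

\begin{lemma}\label{zigzag}
Multiplication extends to an adjointable bimodule map $m:X(w,v)\otimes_{\D_v}X(v,w)\to\D_w$. We have $r^*r=1$, $mm^*=\delta_k$, and
$$(1\otimes m)(r\otimes1)=1_{X(v,w)},\qquad(m\otimes1)(1\otimes r)=1_{X(w,v)}.$$
\end{lemma}

\begin{proof}
Fix $x\in v$ and write $u_i$ for $u_i\otimes e_{xx}$. We compute with finitely supported matrices. For $a\in\D_wp_x$ and $b\in p_x\D_w$ put $s(ab)=\sum_iau_i\otimes u_i^*b$. For $c\in\D_wp_v$ and $d\in p_v\D_w$, equation~\eqref{quasi} gives
$$\langle s(ab),c\otimes d\rangle=\sum_ib^*u_iE(u_i^*a^*c)d=(ab)^*cd.$$
So $s$ is well defined on the span of the products $ab$, which is dense in $\D_w$, and it is formally adjoint to $m$. Also $ms=\delta_k$ by~\eqref{quasi}. Therefore $\delta_k^{-1/2}s$ is isometric, both maps are bounded, and $s=m^*$. The remaining identities follow from $E|_{\D_v}=id$ and the associativity of multiplication.
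\end{proof}

For a walk $\omega=(v_0,\dots,v_n)$ in the tree, put
$$X(\omega)=X(v_0,v_1)\otimes_{\D_{v_1}}\cdots\otimes_{\D_{v_{n-1}}}X(v_{n-1},v_n),$$
with $X(\omega)=\D_{v_0}$ when $n=0$. Suppose that $\omega'$ arises from $\omega$ by replacing a vertex $v$ with a backtrack $(v,v',v)$. Then $r$ or $m^*$, according to the level of $v'$, defines a map $X(\omega)\to X(\omega')$. We call it an \textbf{insertion}, and we call its adjoint a \textbf{deletion}. Let $\Mor(\omega,\omega')$ be the span of all composites of insertions and deletions which lead from $\omega$ to $\omega'$, including the empty composite when $\omega=\omega'$. It is zero unless the two walks have the same endpoints.

Let $\mathcal{W}$ be the set of walks from the vertex $e$ of level $0$ to any vertex of level $0$. If $\omega\in\mathcal{W}$ ends at $g$, define $\omega\omega'$ to be $\omega$ followed by the translate $g\omega'$. This makes $\mathcal{W}$ a monoid, whose unit $1$ is the walk of length zero. For $g\in\Lambda_k$ put
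$$\omega_{k,g}=(\Lambda_0,\Lambda_1,\dots,\Lambda_k,g\Lambda_{k-1},\dots,g\Lambda_0)\in\mathcal{W}.$$

\begin{lemma}\label{category}
The spaces $X(\omega)$ and $\Mor(\omega,\omega')$, for $\omega,\omega'\in\mathcal{W}$, satisfy the hypotheses of Theorem~\ref{TK}. The space $\Mor(1,\omega_{k,g})$ is zero for $g\neq e$ and has dimension at most one for $g=e$.
\end{lemma}

\begin{proof}
Let $\omega=(v_0,\dots,v_n)\in\mathcal{W}$. Then $X(\omega)$ is a Hilbert space. Choose $x_i\in v_i$. Since $p_{x_i}$ is full in $\D_{v_i}$, the tensors $a_1\otimes\cdots\otimes a_n$ with $a_i\in p_{x_{i-1}}X(v_{i-1},v_i)p_{x_i}$ span a dense subspace. Each of these corners is finite dimensional, hence so is $X(\omega)$.

The group $\Lambda$ acts on $B\otimes K(\ell^2\Lambda)$ by $e_{xy}\mapsto e_{gx,gy}$. This action carries $\D_v$ onto $\D_{gv}$ and commutes with $E$, $r$ and $m$. So it gives identifications $X(g\omega')=X(\omega')$ which respect insertions and deletions. Hence $X(\omega\omega')=X(\omega)\otimes X(\omega')$ associatively, and the spaces $\Mor$ are closed under tensor products. They are closed under composition and adjoints by definition.

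If $\omega$ ends at $g$, let $\bar\omega$ be the reversed walk translated by $g^{-1}$. Nested insertions give $\bar R\in\Mor(1,\omega\bar\omega)$ and $R\in\Mor(1,\bar\omega\omega)$. The two equations in Theorem~\ref{TK} follow by applying the last two identities of Lemma~\ref{zigzag}, and their adjoints, edge by edge.

Now consider an insertion followed by a deletion. If the two backtracks share no step, the operations can be performed in the opposite order. If they share one step or both, the composite is a scalar multiple of the identity by Lemma~\ref{zigzag}. The walk $1$ has no backtrack, so by induction $\Mor(1,\omega)$ is spanned by composites of insertions alone. The only backtrack in $\omega_{k,e}$ is the middle one, and removing it leaves $\omega_{k-1,e}$. So exactly one such composite leads to $\omega_{k,e}$. For $g\neq e$ the walk $\omega_{k,g}$ is not closed, and there is none.
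\end{proof}

\subsection{The ergodic action}

We can now prove the criterion.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\G=(A,\Delta)$ and $U^\omega$ be given by Theorem~\ref{TK} and Lemma~\ref{category}. For an elementary tensor $a_1\otimes\cdots\otimes a_{2k}\in X(\omega_{k,g})$ of finitely supported matrices, the product $a_1\cdots a_{2k}$ equals $b\otimes e_{e,g}$ for some $b\in B_k(g)$. The expectations are bimodule maps, so the inner product of two such tensors is $E_1\circ\cdots\circ E_k(b^*b')=\varphi(b^*b')$. Every $b\in B_k(g)$ occurs. Thus we can identify $X(\omega_{k,g})$ with $B_k(g)$, equipped with the inner product of $\varphi$.

The maps $r$ and $m$ do not change the product of the factors of a tensor. So for $g\in\Lambda_{k-1}$, the inclusion $B_{k-1}(g)\to B_k(g)$ is the insertion $r$ at the middle vertex. Similarly the multiplication $B_k(g)\otimes B_k(g')\to B_k(gg')$ is the composite of the $k$ deletions $m$ which lead from $\omega_{k,g}\omega_{k,g'}$ to $\omega_{k,gg'}$. All these maps are therefore intertwiners.

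Let $\mathscr{B}$ be the span of all $B_k(g)$, a dense $*$-subalgebra of $B$. By the last paragraph, the formula
$$\alpha(b)=U^{\omega_{k,g}}(b\otimes1),\qquad b\in B_k(g),$$
defines a unital homomorphism $\alpha:\mathscr{B}\to\mathscr{B}\odot\mathscr{A}$. Since the $U^\omega$ are unitary representations, $(\alpha\otimes id)\alpha=(id\otimes\Delta)\alpha$, the set $\alpha(\mathscr{B})(1\otimes\mathscr{A})$ spans $\mathscr{B}\odot\mathscr{A}$, and
\begin{equation}\label{unitary}
(\varphi\otimes id)(\alpha(b)^*\alpha(c))=\varphi(b^*c)1,\qquad b,c\in\mathscr{B}.
\end{equation}
As in~\cite{Banica1}, it follows that $\alpha$ preserves adjoints. Indeed, applying~\eqref{unitary} to the pair $1$, $b^*c$ gives $(\varphi\otimes id)(\alpha(b^*)\alpha(c))=\varphi(b^*c)1$. So $z=\alpha(b^*)-\alpha(b)^*$ satisfies $(\varphi\otimes id)(zy)=0$ for all $y\in\mathscr{B}\odot\mathscr{A}$. As $\varphi$ is faithful on $\mathscr{B}$, we get $z=0$.

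The GNS representation $\pi$ of $\varphi$ is faithful on each $B_k$, hence on $B$. By~\eqref{unitary}, the map $b\otimes a\mapsto\alpha(b)(1\otimes a)$ extends to a unitary $U$ on the Hilbert $A$-module $L^2(B,\varphi)\otimes A$. It satisfies $U(\pi(b)\otimes1)U^*=(\pi\otimes id)\alpha(b)$ for $b\in\mathscr{B}$. Hence $\alpha$ is isometric and extends to an action of $\G$ on $B$.

Finally, $(id\otimes h)\alpha$ maps $B_k(g)$ onto the space of fixed vectors of $U^{\omega_{k,g}}$. By Lemma~\ref{category} this space is $\C1$ for $g=e$ and zero otherwise. By continuity $(id\otimes h)\alpha(B)=\C1$, so $\alpha$ is ergodic.
\end{proof}

\begin{example}
Let $D$ be a unital AF-algebra, with finite dimensional subalgebras $\C=D_0\subseteq D_1\subseteq\cdots$ whose union is dense. The algebras $D_k\otimes M_{2^k}$ form a divisible tower over the trivial groups. So $D\otimes M_{2^\infty}$ is a quantum homogeneous space. This applies to $D=C(X)$ with $X$ compact and countably infinite, although $C(X)$ itself is not a quantum homogeneous space~\cite{Huang}.
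\end{example}

\section{Actions on simple $C^*$-algebras}

The main result of this section is the following realization theorem.

\begin{theorem}\label{range}
Let $S$, $H$, $\rho$ and $u$ be as in Theorem~\ref{dimension}, and let $L_0$ and $L_1$ be countable abelian groups. There is a divisible graded tower whose limit $B$ is classifiable and satisfies
$$(K_0(B),[1],K_1(B),T(B),\rho_B)\cong(H\oplus L_0,(u,0),L_1,S,\rho\oplus0).$$
\end{theorem}

All groups below are countable and amenable. For a homomorphism $f$ of groups, $[f]$ is the $KK$-class of the induced map of group $C^*$-algebras. The trivial homomorphism between any two groups is denoted by $\eps$. We abbreviate $K_*(C^*(\Gamma))$ to $K_*(\Gamma)$. Then
$$K_*(\Gamma)=\Z[1]\oplus\widetilde K_*(\Gamma),$$
where $\widetilde K_*(\Gamma)$ is the kernel of the map induced by $\eps$.

\subsection{Products of Baumslag--Solitar groups}

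A \textbf{basic group} is one of the groups $BS(q)$ or the group $\Z=\langle t\rangle$, in which we set $a=e$. A \textbf{product group} is a finite, possibly empty, product $P$ of basic groups, with its decomposition. Let $\Sigma(P)$ be the finite group of those permutations of the factors which only exchange equal basic groups, and put
$$\Lambda(P)=P\rtimes\Sigma(P).$$
For $w=\sum w_\sigma\sigma$ in the group ring $\Z[\Sigma(P)]$, write $[w]=\sum w_\sigma[\sigma]$.

The first lemma says that an integer combination of injective homomorphisms, all conjugate to one another, can have the class of the trivial homomorphism.

\begin{lemma}\label{switch}
For each basic group $Q$ there are a homomorphism $s:Q\to Q^{25}$ whose first coordinate is the identity, and an element $w\in\Z[S_{25}]$, such that $[w][s]=[\eps]$.
\end{lemma}

\begin{proof}
Define endomorphisms of $Q$ by $f_1(a)=a^{-1}$, $f_1(t)=t$ and $f_2(a)=e$, $f_2(t)=t^{-1}$. Put
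$$s_1=(id,f_1,f_2,f_2,\eps):Q\to Q^5,\qquad w_1=\sum_{l=0}^4(1\,2\,3\,4\,5)^l-\sum_{l=0}^3(1\,2\,3\,4)^l.$$
By~\eqref{KBS}, the first four coordinates of $s_1$ induce maps on $K_1(Q)$ whose sum is zero, and the fifth induces zero. The $K_1$-class of an element of $Q^5$ is the sum of the classes of its coordinates. So each of the two sums in $w_1$ annihilates the classes of $s_1(a)$ and $s_1(t)$. The coefficients of $w_1$ add up to one. Hence $d=[w_1][s_1]-[\eps]$ induces zero on $K$-theory, and $[\eps]d=0$.

Put $d'=([\eps]+d)^{\otimes5}-[\eps]$. Each term in the expansion of $d'$ factors through $d^{\otimes l}$ for some $l\geq1$. By Lemma~\ref{phantom}, $d'$ induces zero on $K$-theory and $d'd=0$. Also $d'[\eps]=0$, since $d'$ kills $[1]$. Therefore
$$[w_1]^{\otimes5}[s_1^{\times5}][w_1][s_1]=([\eps]+d')([\eps]+d)=[\eps].$$
The map $s_1^{\times5}:Q^5\to Q^{25}$ intertwines $S_5$ with the permutations of five blocks of size five. So the left side equals $[w][s]$ for $s=s_1^{\times5}\circ s_1$ and some $w\in\Z[S_{25}]$.
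\end{proof}

\begin{proposition}\label{embedding}
Let $P$ and $M$ be product groups and let $\mathcal{F}$ be a finite set of homomorphisms $P\to M$ containing $\eps$. Then there are
\begin{enumerate}
\item product groups $\widehat M$, $N$ and $P^+=\widehat M\times N$, and an embedding $\Lambda(P)\subseteq\Lambda(P^+)$ under which $P\subseteq P^+$,
\item homomorphisms $\iota:M\to\widehat M$ and $\kappa:\widehat M\to M$ with $\kappa\iota=id$,
\item elements $w\in\Z[\Sigma(N)]$ and $\sigma_f\in\Sigma(P^+)$, and homomorphisms $j_f:P\to N$, for $f\in\mathcal{F}$,
\end{enumerate}
such that $[w][j_f]=[\eps]$ and $\sigma_fg\sigma_f^{-1}=(\iota f(g),j_f(g))$ for all $g\in P$.
\end{proposition}

\begin{proof}
Let $V=P\times M^{\mathcal{F}}$ and define $v:P\to V$ by $v(g)=(g,(f(g))_f)$. Let $W=V^{\Sigma(P)}$. The group $\Sigma(P)$ embeds in $\Sigma(W)$ by left translation of the index. The injective homomorphism
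$$P\to W,\qquad g\mapsto\big(v(\sigma^{-1}(g))\big)_{\sigma\in\Sigma(P)},$$
is equivariant. Let $P^+$ be obtained from $W$ by replacing each basic factor $Q$ with $Q^{25}$, and embed $W$ in $P^+$ by the maps $s$ of Lemma~\ref{switch}. This gives $\Lambda(P)\subseteq\Lambda(W)\subseteq\Lambda(P^+)$.

In the copy of $V$ indexed by the identity, each $f\in\mathcal{F}$ labels a copy of $M$. Let $\widehat M_f$ be the corresponding factor of $P^+$. Put $\widehat M=\widehat M_\eps$ and let $N$ be the product of all the other factors. Let $\iota$ be the product of the maps $s$, and let $\kappa$ be given by the first coordinates. Let $\sigma_f$ exchange $\widehat M_f$ and $\widehat M_\eps$. Then $\sigma_fg\sigma_f^{-1}=(\iota f(g),j_f(g))$, where $j_f$ factors through a product of maps $s$. Take for $w$ the tensor product of the corresponding elements from Lemma~\ref{switch}.
\end{proof}

We regard $\iota$ as a map into $P^+$, and $\kappa$ as a map on $P^+$ which is trivial on $N$.

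\subsection{Homomorphisms attached to double cosets}

Let $\Gamma$ and $\Gamma^+$ be subgroups of a group, with $\Gamma^+$ of finite index. For a double coset $D=\Gamma^+\gamma\Gamma$, choose $c_1,\dots,c_n$ with $D=\bigsqcup_l\Gamma^+c_l$. Define a unital $*$-homomorphism
\begin{equation}\label{psi}
\psi_D:C^*(\Gamma)\to M_n\otimes C^*(\Gamma^+),\qquad\psi_D(g)=\sum e_{ll'}\otimes c_lgc_{l'}^{-1},
\end{equation}
where the sum is over the pairs with $c_lgc_{l'}^{-1}\in\Gamma^+$. It preserves the normalized canonical traces, so it is injective. Another choice of the $c_l$ conjugates it by a unitary. When $\Gamma^+\subseteq\Gamma=D$, it is the \textbf{transfer} from $\Gamma$ to $\Gamma^+$.

Let $f:P\to M$ be a homomorphism, and let $\Gamma\subseteq P$ and $M'\subseteq M$ be subgroups of finite index. We denote by
$$\langle f\rangle\in KK(C^*(\Gamma),C^*(M'))$$
the class of the transfer from $\Gamma$ to $\Gamma_f=\Gamma\cap f^{-1}(M')$, followed by $f$. Note that $\langle\eps\rangle=[\eps]$. If a homomorphism $\beta$ maps a group $\Gamma_1$ onto $\Gamma$, then $\langle f\beta\rangle=\langle f\rangle[\beta]$ on $C^*(\Gamma_1)$, since coset representatives can be lifted.

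\begin{lemma}\label{cosets}
In the situation of Proposition~\ref{embedding}, let $\Gamma\subseteq P$ and $M'\subseteq M$ have finite index, and put $\Gamma^+=\kappa^{-1}(M')\subseteq P^+$. Let $D$ run through $\Gamma^+\backslash\Lambda(P^+)/\Gamma$.
\begin{enumerate}
\item For each $f\in\mathcal{F}$, the class $[\iota]\langle f\rangle\in KK(C^*(\Gamma),C^*(\Gamma^+))$ is an integer combination of the classes $[\psi_D]$.
\item $\sum_D[\psi_D]=[\Lambda(P^+):\Gamma^+]\cdot[\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma\in\Sigma(N)$ and $\gamma=\sigma\sigma_f$. Then $\gamma g\gamma^{-1}=(\iota f(g),\sigma j_f(g))$ for $g\in P$, so $\Gamma\cap\gamma^{-1}\Gamma^+\gamma=\Gamma_f$. For $D=\Gamma^+\gamma\Gamma$ we can take $c_l=\gamma b_l$, where the $b_l$ represent $\Gamma_f\backslash\Gamma$. Thus $\psi_D$ is the transfer to $\Gamma_f$ followed by $(\iota f,\sigma j_f)$. The latter map is the diagonal embedding followed by $\iota f\times\sigma j_f$. Since $[w][j_f]=[\eps]$, we get
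$$\sum_\sigma w_\sigma[(\iota f,\sigma j_f)]=[(\iota f,\eps)]\quad\text{in }KK(C^*(\Gamma_f),C^*(\Gamma^+)).$$
This proves (1).

(2) Take $f=\eps$ in the last formula and compose with the inclusion of $\Gamma^+$ in $\Lambda(P^+)$. The maps on the left become conjugates of the inclusion $\Gamma\subseteq\Lambda(P^+)$, and $\sum w_\sigma=1$. So this inclusion has class $[\eps]$. Now $\bigoplus_D\psi_D$ is this inclusion followed by the transfer from $\Lambda(P^+)$ to $\Gamma^+$, and (2) follows.
\end{proof}

\subsection{Countable abelian groups as limits of $K$-groups}

\begin{lemma}\label{groups}
Let $L=L_0\oplus L_1$ be a countable $\Z/2$-graded abelian group. There are product groups $M_k$ with $M_0$ trivial, subgroups $M_k'\subseteq M_k$ of finite index, and classes $\theta_k\in KK(C^*(M_k'),C^*(M_{k+1}'))$ such that
\begin{enumerate}
\item $\theta_k$ is an integer combination of classes $\langle f\rangle$ of homomorphisms $f:M_k\to M_{k+1}$,
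\item on $K$-theory, $\theta_k$ kills $[1]$ and takes values in $\widetilde K_*(M'_{k+1})$,
\item $\varinjlim(\widetilde K_*(M_k'),\theta_k)\cong L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We write $L=\varinjlim(L^k,\mu_k)$, where $L^0=0$ and each $L^k$ is a finite direct sum of homogeneous cyclic groups of infinite or prime power order. We arrange that no $\mu_k$ has a nonzero component, in either direction, between a summand of prime order $p$ and a summand of order $p^r$ with $r\geq2$.

The two degrees can be treated separately. Let $T_p$ be the $p$-primary torsion subgroup, and $T_p[p]$ the subgroup killed by $p$. Choose a complement $T_p'$ of $T_p[p]\cap pT_p$ in $T_p[p]$. It injects into the vector space $T_p/pT_p$, so $T_p=T_p'\oplus T_p''$ for some $T_p''$. Every element of order $p$ in $T_p''$ lies in $pT_p=pT_p''$.

Enumerate $L$. Suppose that $L^k$ has been constructed, along with a map $\nu_k:L^k\to L$ which sends the summands of order $p$ into $T_p'$ and those of order $p^r$, $r\geq2$, into $T_p''$. Take the subgroup generated by $\nu_k(L^k)$ and the $k$-th element of $L$, and adjoin the $T_p'$- and $T_p''$-components of its torsion elements. We obtain a finitely generated group $F$ with torsion subgroup $\bigoplus_p(F\cap T_p')\oplus(F\cap T_p'')$. Decompose $F$ into cyclic groups accordingly. Let $L^{k+1}\supseteq F$ be obtained by enlarging each summand $\Z/p$ of $F\cap T_p''$ to $\Z/p^2$. The inclusion of $F$ in $L$ extends to a map $\nu_{k+1}$ of the required kind. Let $\mu_k$ be $\nu_k$, viewed as a map into $F\subseteq L^{k+1}$. It has no component of the excluded type. Since $\nu_{k+1}\mu_k=\nu_k$ and $\ker\mu_k=\ker\nu_k$, the limit is $L$.

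\emph{Step 2.} To a cyclic summand $C$ of odd degree we attach groups $Q_C'\subseteq Q_C$ as follows.
\begin{itemize}
\item If $C\cong\Z$, then $Q_C'=Q_C=\Z$.
\item If $C\cong\Z/p$, then $Q_C'=Q_C=BS(1+p)$.
\item If $C\cong\Z/p^{r+2}$ with $r\geq0$, then $Q_C=BS(q)$ with $q=1+p^2$, and $Q_C'=\Z[1/q]\rtimes p^r\Z\cong BS(q^{p^r})$.
\end{itemize}
The exact power of $p$ dividing $q^{p^r}-1$ is $p^{r+2}$. So by~\eqref{KBS} we can identify $C$ with a direct summand of $K_*(Q_C')$. In the first case it is $K_1$. In the other cases it is the $p$-primary part of the group generated by $[a]$, and we take as complement the span of $[1]$, the generating power of $t$ and the remaining torsion.

Let $C\to\bar C$ be a nonzero component of some $\mu_k$. We claim that the composite
$$K_*(Q_C')\to C\to\bar C\to K_*(Q_{\bar C}')$$
is induced by $\langle f\rangle-\langle f_0\rangle$ for two homomorphisms $f,f_0:Q_C\to Q_{\bar C}$. If $C\cong\Z$, let $f$ send $t$ to an element of $Q'_{\bar C}$ which represents the image of $[t]$, and let $f_0=\eps$.

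If $C$ is finite, then $Q_C=Q_{\bar C}$ by Step 1. Define $f_c$ by $f_c(a)=a^c$ and $f_c(t)=t$. Let $n$ and $\bar n$ be the orders of $[a]$ in $K_1(Q_C')$ and $K_1(Q'_{\bar C})$. One of them divides the other. The transfer to $Q_C'\cap Q'_{\bar C}$ can be computed with powers of $t$ as coset representatives. It sends the class of the generating power of $t$ to the class of a power of $t$, and it sends $[a]$ to $\max(1,\bar n/n)[a]$. Hence $\langle f_c\rangle-\langle f_0\rangle$ kills $[1]$ and the generating power of $t$, and sends $[a]$ to $c\max(1,\bar n/n)[a]$. Every homomorphism $\Z/n\to\Z/\bar n$ has this form, which proves the claim.

For a summand of even degree, multiply both groups by $\Z$ and use the exterior product with the generator of $K_1(\Z)$. The components of $\mu_k$ are then induced by the classes $(\langle f\rangle-\langle f_0\rangle)\otimes([id]-[\eps])$. Each of these is a combination of four classes of the form $\langle\,\cdot\,\rangle$.

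\emph{Step 3.} Put $M_k=\prod_CQ_C$ and $M_k'=\prod_CQ_C'$, where $C$ runs through the summands of $L^k$. The inclusions of the factors and the projections onto them give maps
$$i_k:L^k\to\widetilde K_*(M_k'),\qquad p_k:K_*(M_k')\to L^k,$$
with $p_ki_k=id$ and $p_k[1]=0$. Compose the classes from Step 2 with these projections and inclusions, and add them up. This gives a class $\theta_k$ as in (1) which induces $i_{k+1}\mu_kp_k$. Assertions (2) and (3) follow.
\end{proof}

\subsection{The inductive system}\label{system}

We now construct the tower of Theorem~\ref{range}. Take $M_k$, $M_k'$ and $\theta_k$ from Lemma~\ref{groups}.

We first choose the groups. Let $P_0$ be trivial. Suppose that we have a product group $P_k$ with maps $\iota_k:M_k\to P_k$ and $\kappa_k:P_k\to M_k$ such that $\kappa_k\iota_k=id$. Apply Proposition~\ref{embedding} to $P_k$, to $M_{k+1}$, and to the set consisting of $\eps$ and the maps $f\kappa_k$ for all $f$ which occur in $\theta_k$. This gives $P_{k+1}$, $\iota_{k+1}$ and $\kappa_{k+1}$. Put
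$$\Lambda_k=\Lambda(P_k),\qquad\Gamma_k=\kappa_k^{-1}(M_k'),\qquad\Theta_k=[\iota_{k+1}]\theta_k[\kappa_k].$$
By Lemma~\ref{cosets}(1), both $\Theta_k$ and $[\eps]$ are integer combinations of the classes $[\psi_D]$, $D\in\Gamma_{k+1}\backslash\Lambda_{k+1}/\Gamma_k$.

Next we choose finite dimensional representations. They will force simplicity, as point evaluations do in Goodearl's construction~\cite{Goodearl2}, but they enter as tensor factors. Enumerate the nontrivial elements of $\Lambda=\bigcup_k\Lambda_k$. For each basic factor of $P_k$ choose a finite quotient, the same one for equal factors. Do this so that the kernel $N_k$ of the map from $P_k$ onto the product of these quotients contains none of the first $k$ elements. The subgroup $N_k$ is normal in $\Lambda_k$. For a factor $BS(q)$ take $q-1$ copies of the regular representation of its quotient, and for a factor $\Z$ take one copy. Let $\pi_k$ be the tensor product of these representations, and $d_k$ its dimension. The character of $\pi_k$ vanishes outside $N_k$. By~\eqref{KBS} and the UCT, the kernel of the dimension map on $KK(C^*(BS(q)),\C)$ is $\Z/(q-1)$, and for $\Z$ this kernel is zero. Hence
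\begin{equation}\label{flat}
[\pi_k]=d_k[\eps]\quad\text{in }KK(C^*(P_k),\C).
\end{equation}
It follows that the $*$-homomorphism $\psi_D^\pi$ on $C^*(\Gamma_k)$ defined by
$$\psi^\pi_D(g)=\pi_k(g)\otimes\psi_D(g)$$
has class $d_k[\psi_D]$.

We now choose multiplicities. Fix $k$ and let $n=[\Lambda_{k+1}:\Gamma_{k+1}]$. For integers $0\leq b<nd_k$ and $\eta\in\{0,1\}$ write
$$b[\eps]+\eta\Theta_k=\sum_Dx_D(b,\eta)[\psi_D]$$
with integer coefficients. Choose a positive integer $C_k$ such that all the numbers $C_k+x_D(b,\eta)$ are at least $2$, and put $a_k=(k+1)n(C_k+2d_k)$. Each integer $a\geq a_k$ can be written as $a=n(C_k+yd_k)+b$ with $y\geq2$ and $0\leq b<nd_k$. Define
\begin{equation}\label{Psi}
\Psi_k(a,\eta)=\bigoplus_D\psi_D^{\oplus(C_k+x_D(b,\eta))}\ \oplus\ \bigoplus_D(\psi^\pi_D)^{\oplus y}.
\end{equation}
By Lemma~\ref{cosets}(2),
\begin{equation}\label{class}
[\Psi_k(a,\eta)]=a[\eps]+\eta\Theta_k.
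\end{equation}
Evaluating on $[1]$, we see that $\Psi_k(a,\eta)$ is a unital map from $C^*(\Gamma_k)$ to the $a\times a$ matrices over $C^*(\Gamma_{k+1})$. In the same way, the first sum in~\eqref{Psi} has matrix size $nC_k+b\leq a/(k+1)$.

By Theorem~\ref{dimension}, write $H=\varinjlim\Z^{r_k}$ with matrices $(a^k_{ji})$ whose entries satisfy $a^k_{ji}\geq a_k$. Let $(m_{k,i})_i\in\Z^{r_k}$ be the image of $1\in\Z^{r_0}$. Put
$$B_k=\bigoplus_{i=1}^{r_k}M_{m_{k,i}}(\C)\otimes C^*(\Gamma_k).$$
Embed $B_k$ in $B_{k+1}$ by taking $id\otimes\Psi_k(a^k_{ji},\eta_{ji})$ as the partial map from the $i$-th summand to the $j$-th. Here $\eta_{11}=1$ and all other $\eta_{ji}$ are zero. Let $B$ be the inductive limit.

\begin{lemma}\label{istower}
The algebras $B_k$ form a divisible graded tower over $(\Lambda_k)$, and $B$ is approximately divisible.
\end{lemma}

\begin{proof}
We attach a label $\lambda(x)\in\Lambda_k$ to each row $x$ of each summand of $B_k$. The single row of $B_0$ has label $e$. A row of a summand of $B_{k+1}$ is specified by a row $x$ of $B_k$, one of the copies of $\psi_D$ or $\psi_D^\pi$ in~\eqref{Psi}, one of the representatives $c_l$ of $D$ and, for $\psi_D^\pi$, a basis vector for $\pi_k$. Give it the label $c_l\lambda(x)$. Every double coset occurs in~\eqref{Psi}. So in each summand of each $B_k$ the labels meet every coset in $\Gamma_k\backslash\Lambda_k$.

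For $g\in\Gamma_k$ give $e_{xy}\otimes g$ the degree $\lambda(x)^{-1}g\lambda(y)$. Let $B_k(\gamma)$ be the span of the elements of degree $\gamma$. It is finite dimensional, since $x$, $y$ and $\gamma$ determine $g$. Condition (1) of Definition~\ref{tower} is clear. The canonical faithful trace on $B_k$ vanishes on $B_k(\gamma)$ for $\gamma\neq e$, so the expectation onto $B_k(e)$ which preserves this trace gives (2). Given $x$ and $\gamma$, there is a row $y$ in the same summand with $g=\lambda(x)\gamma\lambda(y)^{-1}\in\Gamma_k$. Then $b=e_{xy}\otimes g$ has degree $\gamma$ and $bb^*=e_{xx}\otimes1$, which gives (3). Condition (4) follows from~\eqref{psi} and the identity
$$(c_l\lambda(x))^{-1}(c_lgc_{l'}^{-1})(c_{l'}\lambda(y))=\lambda(x)^{-1}g\lambda(y).$$

In each partial map, each $\psi_D$ and each $\psi_D^\pi$ occurs at least twice. The matrix units which permute its copies commute with $B_k$. They have degree $e$, because corresponding rows have equal labels. Together they span a unital finite dimensional subalgebra of $B_k'\cap B_{k+1}(e)$ without characters. This proves that the tower is divisible and that $B$ is approximately divisible.
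\end{proof}

\begin{lemma}\label{ktheory}
$(K_0(B),[1],K_1(B))\cong(H\oplus L_0,(u,0),L_1)$.
\end{lemma}

\begin{proof}
We have $K_*(B_k)=\Z^{r_k}\oplus\widetilde K_*(\Gamma_k)^{r_k}$. By~\eqref{class} and Lemma~\ref{groups}(2), the connecting maps respect this decomposition. On the first part they are the matrices $(a^k_{ji})$. On the second they are $\Theta_k$ between the first coordinates and zero elsewhere. Since $\kappa_k\iota_k=id$, the limit of the second parts is $\varinjlim(\widetilde K_*(M_k'),\theta_k)\cong L$.
\end{proof}

\begin{lemma}\label{traces}
Restriction to $H$ is an affine homeomorphism from $T(B)$ onto the state space $S$ of $(H,u)$. Every tracial state of $B$ is faithful on each $B_k$ and vanishes on $L_0$.
\end{lemma}

\begin{proof}
Let $\tau\in T(B)$. On the $i$-th summand of $B_k$ it has the form $t_{k,i}\Tr\otimes\tau_{k,i}$, where $\tau_{k,i}$ is a tracial state of $C^*(\Gamma_k)$. We have $t_{k,i}=\sum_ja^k_{ji}t_{k+1,j}>0$, and the numbers $t_{k,i}$ describe the state which $\tau$ induces on $H$. Conversely, every state on $H$ arises in this way. Indeed, we can take all $\tau_{k,i}$ canonical, since the maps~\eqref{Psi} preserve canonical traces. So the first assertion will follow once we show that the $\tau_{k,i}$ are always canonical.

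View $\tau_{k,i}$ as a function on $\Gamma_k$ and extend it by zero to $\Lambda_k$. For $g\in\Lambda_k$ put
$$\beta_k(g)=\sup\{|\tau_{k,i}(\gamma g\gamma^{-1})|\mid\gamma\in\Lambda_k,\ 1\leq i\leq r_k\}.$$
For $g\in\Gamma_k$ we have
$$t_{k,i}\tau_{k,i}(g)=\sum_jt_{k+1,j}(\Tr\otimes\tau_{k+1,j})\big(\Psi_k(a^k_{ji},\eta_{ji})(g)\big).$$
A copy of $\psi_D$ contributes $\sum_l\tau_{k+1,j}(c_lgc_l^{-1})$ to the trace on the right. A copy of $\psi_D^\pi$ contributes the same sum multiplied by $\Tr\pi_k(g)$. It follows that $\beta_k(g)\leq\beta_{k+1}(g)$ for all $g\in\Lambda_k$. If $g\notin N_k$, then no conjugate of $g$ in $\Lambda_k$ lies in $N_k$, and only the first sum in~\eqref{Psi} contributes. In that case $\beta_k(g)\leq1/(k+1)$. An element $g\neq e$ lies outside $N_k$ for all large $k$. Therefore $\beta_k(g)=0$ whenever it is defined, and each $\tau_{k,i}$ is canonical. In particular $\tau$ is faithful on $B_k$.

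The canonical trace of $C^*(\Gamma_k)$ is a pointwise limit of normalized characters of representations satisfying~\eqref{flat}, obtained from larger and larger finite quotients. So it vanishes on $\widetilde K_0(\Gamma_k)$, and $\tau$ vanishes on $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Lemmas~\ref{istower}, \ref{ktheory} and~\ref{traces} give the tower and its invariant. The algebra $B$ is unital, separable and nuclear, and it satisfies the UCT. It is $\mathcal{Z}$-stable by Lemma~\ref{istower} and Theorem~\ref{classification}(3). It remains to see that $B$ is simple.

Let $I$ be a proper closed ideal of $B$. The algebra $B_k$ is the closed span of an amenable group of unitaries, generated in each summand by the signed permutation matrices and $\Gamma_k$. Average a state of $B/I$ over conjugation by this group, using an invariant mean. We obtain a state of $B/I$ which is tracial on the image of $B_k$. A weak$^*$ cluster point of these states gives a tracial state of $B$ which vanishes on $I$. By Lemma~\ref{traces}, $I\cap B_k=0$ for all $k$. Hence $I=0$.
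\end{proof}

\subsection{Algebras of real rank zero}

The results stated in the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $K_0(B)=H\oplus L_0$, where $L_0$ is the torsion subgroup and $[1_B]\in H$. The map $\rho_B$ vanishes on $L_0$. So $\rho_B(H)$ is dense in $\Aff T(B)$ by Theorem~\ref{classification}(2). By Theorem~\ref{range} and Theorem~\ref{classification}(1), $B$ is isomorphic to the limit of a divisible graded tower. By Theorem~\ref{criterion} it is a quantum homogeneous space.

Given finitely many such algebras, apply Lemma~\ref{groups} to each of them. Replace the groups $M_k$ and $M'_k$ by their products over the whole family, and compose each $\theta_k$ with the appropriate projection and inclusion. The conclusions of the lemma still hold for each algebra. In Section~\ref{system}, construct $P_{k+1}$ from the homomorphisms which occur in any of the $\theta_k$. The resulting towers are then graded over the same groups $\Lambda_k$. Their direct sum, with $\C$ as its initial term, is again a divisible graded tower. So Theorem~\ref{criterion} applies to it.
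\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
(1) The unitary group acts ergodically on a matrix algebra. An infinite dimensional simple unital A$\mathbb{T}$-algebra of real rank zero is stably finite and classifiable, and its $K$-theory is torsion-free (see~\cite{Elliott,TomsWinter}).

(2) Let $n$ be the order of the torsion subgroup of $K_0(B)$. This subgroup has a complement, and every complement contains $n[1_B]$. Apply Theorem~\ref{main} to $M_n(B)$.

(3) Apply Theorems~\ref{range} and~\ref{criterion}, with $H$ a countable dense subgroup of $\Aff S$ which contains $1$.
\end{proof}

\begin{remark}\label{classical}
None of the simple algebras above with more than one tracial state admits an ergodic action of a compact group. Indeed, suppose that a compact group acts ergodically on a simple unital $C^*$-algebra $B$. By~\cite{HLS}, the invariant state $\tau$ is a trace and the spectral subspaces of $\pi_\tau(B)''$ are finite dimensional, so they lie in $B$. The centre of $\pi_\tau(B)''$ is generated by its spectral subspaces. These are central in $B$, so the centre is trivial and $\tau$ is an extreme point of $T(B)$. Every tracial state has average $\tau$ over the group, and hence equals $\tau$.
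\end{remark}

\begin{remark}\label{limits}
The maps~\eqref{psi} send $[1]$ to a multiple of $[1]$. So in our models the classes of the matrix units generate a torsion-free direct summand of $K_0$, and this is the origin of the hypothesis in Theorem~\ref{main}. We know of no obstruction when it fails. The limit of a divisible graded tower is always approximately divisible. Theorem~\ref{criterion} therefore leaves open whether the Jiang--Su algebra is a quantum homogeneous space.
\end{remark}

\end{document}
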